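\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A tight bound on the number of delay lines for optical priority queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Optical packets cannot wait, so an optical queue has to keep them moving through fiber delay lines attached to a switch. Sarwate and Anantharam (Queueing Systems,~2006) prove that a priority queue with buffer size~$B$ needs $\Omega(\log B)$ delay lines, while the best known constructions use $\Theta(\log^2 B)$. We settle the problem with a deterministic and exact construction that uses $O(\log B)$ lines of total length~$O(B)$. Both bounds are optimal up to constant factors.
\end{abstract}

\section{Introduction}

Switches and fiber delay lines are the standard means of buffering packets without converting them from light to electronic form. They have been used to build packet switches~\cite{CruzTsai96}, multiplexers~\cite{ChangLeeTu04}, FIFO queues~\cite{ChangChenLee06}, LIFO queues~\cite{HuangEtAl07} and routers~\cite{KoganKeslassy07}. Link scheduling policies such as strict priority or weighted fair queueing call for a more general device, the \emph{priority queue}, in which a new packet may be placed anywhere in the order of service~\cite{RastegarfarEtAl09}.

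A delay line offers no storage in the usual sense. A packet that enters it comes out after a fixed transit time and must then move on at once. Packets thus form a flow over time without intermediate storage, and this flow has to be routed without knowledge of future arrivals and requests. Every line occupies a port of the switch, so one would like to know how few lines can make up for the lack of storage.

\section{Optical priority queues}

We use the model of Sarwate and Anantharam~\cite{SarwateAnantharam06}, in the version with a loss link that is studied in~\cite{ChiuEtAl07a,TangEtAl20}. Logarithms are binary unless written as~$\ln$.

Time is divided into \emph{slots} $\theta=0,1,2,\dots$. Packets have distinct, fixed \emph{keys} from a totally ordered set. A \emph{priority queue with buffer size~$B$} is initially empty. In each slot at most one packet arrives, and there may be a \emph{departure request}. Let $Q(\theta)$ be the set of packets \emph{present} in slot~$\theta$, including those that arrive or leave in this slot. If there is a request and $Q(\theta)\neq\emptyset$, the packet with the smallest key leaves through the departure link. If there is no request and $|Q(\theta)|=B+1$, the packet with the largest key leaves through the loss link. All other packets remain.

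We want to emulate this behavior with one $(M+2)\times(M+2)$ crossbar switch and $M$ \emph{delay lines} that lead from the switch back to itself. Each line has a positive integer \emph{length}~$d$ and accepts at most one packet per slot. A packet entering it in slot~$\theta$ returns to the switch in slot~$\theta+d$. Every packet at the switch, whether new or returning, must leave or enter a line in the same slot. The switch is set by a controller that knows the input up to and including the current slot. An \emph{emulation} must, for every input, release each packet in exactly the same slot and through the same link as the priority queue does.

For FIFO and LIFO queues, $O(\log B)$ lines are enough~\cite{ChangChenLee06,HuangEtAl07}. For priority queues, Sarwate and Anantharam~\cite{SarwateAnantharam06} give a lower bound of $\Omega(\log B)$ and a construction with $O(\sqrt B)$ lines; see also~\cite{ChiuEtAl07a}. Chiu et al.~\cite{ChiuEtAl07b} reduce this to $O(B^{1/3})$, and Datta~\cite{Datta17} to $O(B^{1/c})$ for every constant~$c$. Tang et al.~\cite{TangEtAl20} achieve $O(\log^2B)$, that is, buffer size $2^{\Theta(\sqrt M)}$. They split the ranks into $\Theta(\log B)$ geometrically growing groups and give each group its own multiplexers. Cheng et al.~\cite{ChengEtAl22} improve the constant in the exponent. To our knowledge, it has remained open since~2006 whether the buffer size can be exponential in~$M$. We prove below that it can.

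Our counting resembles the roundabout argument of Gro\ss{} and Skutella~\cite{GrossSkutella15} for flows over time without storage. They take a \emph{snapshot} of the traffic on a cycle: flow that is under way and cannot wait must be on the arcs, so its amount is at most capacity times length. They use this to show that a certain flow does not exist. We use it to reprove the lower bound, and a similar count serves the opposite purpose in our construction. If traffic is spread evenly around a roundabout, then a snapshot count divided by the length of the roundabout bounds the capacity that is needed.

Several other ingredients are borrowed as well. Choosing the delay of a packet according to its rank goes back to~\cite{SarwateAnantharam06,ChiuEtAl07a,TangEtAl20}. Levels of doubly exponentially growing size appear in cache-oblivious priority queues~\cite{ArgeEtAl02}, and dealing out sorted lists cyclically is familiar from columnsort~\cite{Leighton85}. We also use the expansion of random Cayley graphs~\cite{AlonRoichman94} and a matching theorem of Haxell~\cite{Haxell95}.

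\section{Queues with logarithmically many delay lines}

It helps to have a picture in mind before turning to the details; see Figure~\ref{figure:network}. Think of a car park that has no parking spaces, only roundabouts of lengths $1,2,4,\dots$ meeting at a junction. A car that is about $r$th in line will not be called during the next $r$ steps, so it can take a turn on a roundabout of length about~$r$. A snapshot shows only $O(r)$ such cars, which fit into a constant number of lanes. The trouble is that they may all reach the junction together. We prevent this in two stages. First, we group slots into frames of length~$F$ and schedule cars with consecutive keys for consecutive frames. This spreads every range of keys evenly over the frames. Second, we resolve conflicts within a frame by $O(\log F)$ short detours, which all roundabouts share. One frame length serves the ranks between about $F$ and~$F^2$, so the total number of lines is a geometric sum.

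\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={draw,circle,fill=white,minimum size=7mm,inner sep=0pt}]
\draw[thick] (0,0.4) circle (0.4);
\foreach \r in {0.4,0.55} \draw[thick] (2.4,\r) circle (\r);
\foreach \r in {0.4,0.55,0.7} \draw[thick] (4.8,\r) circle (\r);
\foreach \r in {0.4,0.55,0.7,0.85,1.0} \draw[thick] (9.6,\r) circle (\r);
\node[v] (a) at (0,0) {$v_0$};
\node[v] (b) at (2.4,0) {$v_1$};
\node[v] (c) at (4.8,0) {$v_2$};
\node[circle,minimum size=7mm] (d) at (7.2,0) {$\cdots$};
\node[v] (e) at (9.6,0) {$v_h$};
\foreach \p/\q in {a/b,b/c,c/d,d/e} {
  \draw[thick,->] (\p) to[bend right=15] (\q);
  \draw[thick,->,dashed] (\q) to[bend left=45] (\p);
}
\draw[thick,<->] (-1.2,0) -- (a);
\end{tikzpicture}
\caption{The network of roundabouts, with up arcs (solid) and down arcs (dashed). Packets arrive and leave at~$v_0$. All nodes stand for the same physical switch.\label{figure:network}}
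\end{figure}

The \emph{depth} $\delta_x(\theta)$ of a packet $x\in Q(\theta)$ is the smaller of its two ranks in $Q(\theta)$, counted from the smallest and from the largest key. A packet can leave only at depth~$1$; afterwards we let its depth be~$0$. The \emph{age} of a packet is~$1$ in the slot of its arrival and grows by one per slot. Let $\sigma_x(\theta)$ be the minimum of depth and age. At most one packet arrives and at most one leaves per slot. Hence, from the arrival of~$x$ on,
\begin{align}\label{eq:lipschitz}
\text{$\delta_x$ and $\sigma_x$ change by at most $1$ per slot.}
\end{align}
Moreover, for every slot~$\theta$ and every $s\geq0$ we have the \emph{snapshot bounds}
\begin{align}\label{eq:snapshot}
|\set{x\in Q(\theta):\delta_x(\theta)\leq s}|\leq 2s\,,\qquad
|\set{x\in Q(\theta):\sigma_x(\theta)\leq s}|\leq 3s\,.
\end{align}
These quantities depend only on the input, not on the way we route packets.

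Assume that $B\geq3$. Starting from $\lceil\log B\rceil$, repeatedly halve and round up until $1$ is reached. Call the resulting numbers $1=\ell_1<\dots<\ell_{h+1}=\lceil\log B\rceil$, and put $\ell_0:=0$, $F_m:=2^{\ell_m}$ and $K_m:=F_{m+1}/F_m$. Then $K_0=2$ and
\begin{align}\label{eq:scales}
\max\set{2,F_m/2}\leq K_m\leq F_m\,,\qquad \ell_m\leq\tfrac23\,\ell_{m+1}\qquad\text{for $m=1,\dots,h$.}
\end{align}
The \emph{$m$-frame}~$t$ consists of the slots $tF_m,\dots,(t+1)F_m-1$.

We first route the packets in an auxiliary network with nodes $v_0,\dots,v_h$. Every arc~$a$ leaving~$v_m$ has a \emph{length}~$r_a$, measured in $m$-frames, and a \emph{width}~$w_a$. The arcs are as follows.
\begin{itemize}
\item Node $v_0$ has one loop of length~$1$. For $m\geq1$, node~$v_m$ has loops of lengths $1,2,4,\dots,K_m$. The loops are our \emph{roundabouts}.
\item For $m<h$, an \emph{up arc} of length~$K_m$ leads from $v_m$ to~$v_{m+1}$.
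\item For $m\geq1$, a \emph{down arc} of length~$1$ leads from $v_m$ to~$v_{m-1}$.
\end{itemize}
Down arcs have width~$512$, and all other arcs have width $w:=2^{18}$. We set $\Delta:=4w$. No attempt is made to optimize constants. The delay lines will later provide the following guarantee.
\begin{quote}
(T)\enspace A packet sent from $v_m$ into an arc~$a$ during $m$-frame~$t$ reaches the head of~$a$ in some slot of $m$-frame $t+r_a$. This slot is determined in the first slot of frame~$t$. At most $w_a$ packets come out of~$a$ in any slot.
\end{quote}
A packet \emph{visits} a node when it reaches it through an arc; a new packet visits~$v_0$ in the slot of its arrival. Under~(T), a packet visits~$v_m$ at most once per $m$-frame. For $m\geq1$, all visits to~$v_m$ in an $m$-frame, together with their slots, are known before that frame begins. For the up arc into~$v_m$ this holds because $K_{m-1}F_{m-1}=F_m$.

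The routing rule at~$v_0$ is simple. A packet~$x$ visiting~$v_0$ in slot~$\theta$ is released if the priority queue releases it in this slot. Otherwise it takes the up arc if $\delta_x(\theta)>8F_1$, and the loop if not.

Now fix $m\geq1$. Whenever $m$ is fixed, we write $F:=F_m$, $K:=K_m$ and $D_x(t):=\delta_x(tF)$, and frames are $m$-frames. The stay of a packet at~$v_m$ is divided into \emph{trips}. A packet coming from another node begins a trip at once. The packets that begin a trip in frame~$b$ form the \emph{batch}~$S_b$. We number them $x_0,x_1,\dots$ by increasing key and give the trip of~$x_i$ the \emph{appointment}
\begin{align}\label{eq:appointment}
e:=b+K+1+(i\bmod K)\,.
\end{align}
Thus $b+K<e\leq b+2K$. The \emph{slack} of a trip of packet~$x$ with beginning~$b$ and appointment~$e$ is
\begin{align*}
\rho(t):=\min\set{t-b,\ e-t,\ D_x(t)/F-8}\,.
\end{align*}
By~\eqref{eq:lipschitz}, it changes by at most~$1$ per frame. When $x$ visits~$v_m$ in frame~$t$ of this trip, we proceed as follows.
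\begin{itemize}
\item If $t=b$ or $\rho(t)>0$, the packet takes a \emph{turn} on the loop of length~$r$, where $r$ is the largest power of two that divides $e-t$ and satisfies $r\leq\max\set{1,\rho(t)/4}$.
\item Otherwise the trip \emph{ends}. The packet takes the down arc if $D_x(t)\leq 8F$, and the up arc if $D_x(t)>8KF$. In the remaining case it joins~$S_t$ and takes the first turn of its new trip immediately.
\end{itemize}
A turn has length at most~$K$ and never passes the appointment. A trip can end in frame~$t$ only if $t=e$ or $D_x(t)\leq8F$. No packet asks for an up arc at~$v_h$, since depths never exceed $B+1\leq 8F_{h+1}$. All decisions for frame~$t$ can be made in its first slot.

The next three lemmas assume~(T). We begin with the lengths of the turns.

\begin{lemma}\label{lemma:turns}
If a turn of length~$r$ starts in frame~$t$, then $\rho(t)<9r$. The lengths of consecutive turns of a trip differ by a factor of at most~$2$, and the first and the last turn have length~$1$. In all frames strictly between the beginning and the end of a trip of~$x$, we have $D_x>8F$.
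\end{lemma}

\begin{proof}
If $2r$ divides $e-t$, the maximality of~$r$ gives $\rho(t)<8r$. If $t-r<b$, then $\rho(t)<r$. In the remaining case, $2r$ divides $e-(t-r)$ and $t-r\geq b$. Consider the turn of the trip whose start~$t'$ and length~$r'$ satisfy $t'\leq t-r<t'+r'$. Clearly $t'+r'\leq t$. If $r'\geq2r$, then $t'+r'$ and $t-r$ are both congruent to~$e$ modulo~$2r$. This is impossible because their difference lies between $1$ and~$r$. Hence $r'\leq r$. Now $t'$ and $t-r$ are both congruent to~$e$ modulo~$r'$, which forces $t'=t-r$. The length~$2r$ was therefore rejected in frame $t-r$ although it divides $e-(t-r)$. This shows that $\rho(t-r)<8r$, and so $\rho(t)<9r$.

If the trip continues with a turn of length~$r''$, then $r''\leq\max\set{1,10r/4}$, so $r''\leq2r$. If $r\geq2$, then $\rho(t)\geq4r$, so the slack is at least~$3r$ in all frames $t,\dots,t+r$. In this case the trip does continue, and $9r''>3r$ yields $r''\geq r/2$. It also follows that the slack is positive in every frame skipped by a turn. It is positive at all intermediate visits by definition, which proves the last claim. Finally, the first turn has length~$1$ because $\rho(b)\leq0$.
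\qed\end{proof}

Next we show that packets are at hand when they are needed, and that only shallow or young packets are found at low nodes.

\begin{lemma}\label{lemma:depth}
\emph{(a)} Every packet visits~$v_0$ in the slot in which it has to leave.

\noindent\emph{(b)} If $x$ visits~$v_m$ in $m$-frame~$t$, then $x\in Q(tF_m)$ and $\sigma_x(tF_m)\leq12F_{m+1}$. The bound improves to $10F_{m+1}$ if $x$ begins a trip, and to $13F_m$ if $x$ comes from~$v_{m-1}$.
\end{lemma}

\begin{proof}
Both parts follow by induction along the route of~$x$, using~\eqref{eq:lipschitz}.

For~(a), we claim that each trip at~$v_m$ begins with $D_x(b)\geq7F$. Given this, Lemma~\ref{lemma:turns} shows that $D_x\geq6F$ in all frames of the trip, including the last one. The depth is thus at least~$4F$ in every slot of these frames and of the following frame. In particular, if $x$ takes the down arc, it has depth at least $4F_m\geq8F_{m-1}$ at the start of the $(m-1)$-frame in which it reaches~$v_{m-1}$. If $x$ begins a new trip at the same node, then $D_x>8F$. If $x$ is sent into the up arc to~$v_m$ in an $(m-1)$-frame starting in slot~$\theta$, then $\delta_x(\theta)>8F_m$. The $m$-frame of its arrival starts in one of the slots $\theta+1,\dots,\theta+F_m$, and up to then the depth exceeds~$7F_m$. This proves the claim. It also shows that $x$ has depth at least~$2$ in every slot of its route in which it does not visit~$v_0$. Part~(a) follows, and so does the assertion $x\in Q(tF_m)$ in~(b).

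For the bounds in~(b), a packet coming from~$v_{m-1}$ has $\sigma_x(tF_m)\leq12F_m+F_m\leq10F_{m+1}$. A packet coming from~$v_{m+1}$ had depth at most $8F_{m+1}$ fewer than $2F_{m+1}$ slots before slot~$tF_m$. A packet that ends one trip at~$v_m$ and begins another has $D_x(t)\leq8F_{m+1}$. So every trip begins with $\sigma_x\leq10F_{m+1}$, and its last frame starts at most $2F_{m+1}$ slots later. The only visits not covered so far are visits to~$v_0$ by new packets, which have age~$1$, and by packets from the loop, which have depth at most $8F_1+1$.
\qed\end{proof}

We can now turn snapshot counts into bounds on the traffic per frame.

\begin{lemma}\label{lemma:load}
In every $m$-frame, at most $w_aF_m/32$ packets are sent into any arc~$a$ leaving~$v_m$, and at most~$\Delta$ of them are sent in the same slot.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:depth} and~\eqref{eq:snapshot}, at most $36F_1=72$ packets visit~$v_0$ per slot. So let $m\geq1$. By Lemma~\ref{lemma:turns}, a packet sent into the loop of length $r\geq2$ comes from a loop of length $r/2$, $r$ or~$2r$. A packet sent into any other arc comes from a loop of length $1$ or~$2$, or from one of the two neighboring nodes. Each arc is thus fed by at most four arcs, and (T) gives the bound $\Delta=4w$ per slot.

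An \emph{interval} of a batch is a set of packets that are consecutive in its order by key. By~\eqref{eq:appointment}, for every divisor~$r$ of~$K$ and every residue class modulo~$r$,
\begin{align}\label{eq:spread}
\text{an interval $J$ has at most $|J|/r+1$ appointments in this class.}
\end{align}
For $t\geq b$ and $s\geq0$, the set $\set{x\in S_b:D_x(t)>s}$ is an interval. Indeed, all of~$S_b$ is present in slot~$bF$. A packet lying between two others cannot leave while both are present, and its depth is at least the smaller of their depths.

Fix a frame~$t$. For the at most $2K$ frames~$b$ with $t-2K\leq b<t$, let
\begin{align*}
I_b:=\set{x\in S_b: D_x(t')>8F\text{ for all $t'$ with } b<t'<t}\,.
\end{align*}
As an intersection of intervals, $I_b$ is an interval. Call a trip \emph{current} if it begins before frame~$t$ and does not end before frame~$t$. By Lemma~\ref{lemma:turns}, the packet of a current trip with beginning~$b$ belongs to~$I_b$.

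If $x\in I_b\cap I_{b'}$ with $b<b'$, then the trip of~$x$ that began in frame~$b$ ended by frame $b'<t$, at depth greater than~$8F$. It therefore ended at its appointment, and $b'>b+K$. Consequently, each packet lies in at most two of the sets~$I_b$. Every packet in~$I_b$ is present in slot $(t-1)F$. By Lemma~\ref{lemma:depth} and~\eqref{eq:lipschitz}, it has $\sigma_x\leq12KF$ in this slot. The snapshot bound~\eqref{eq:snapshot} gives $\sum_b|I_b|\leq72KF$. Applying~\eqref{eq:spread} with $r=K$, we see that the number of current trips with any given appointment is at most
\begin{align}\label{eq:cohort}
\sum_b\left(|I_b|/K+1\right)\leq72F+2K\leq74F\,.
\end{align}

The down arc receives at most $16F=512F/32$ packets by~\eqref{eq:snapshot}. Packets that take the up arc, or that end a trip and begin another, have appointment~$t$. There are at most $74F$ of them, which settles the up arc. At most $39F$ packets come from~$v_{m-1}$, by Lemma~\ref{lemma:depth} and~\eqref{eq:snapshot}, and at most $512F$ come from~$v_{m+1}$, by~(T). Hence $|S_t|\leq625F$, and the same bound holds for all earlier batches.

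Finally, consider the packets sent into the loop of length~$r$ in frame~$t$. Their appointments are congruent to~$t$ modulo~$r$, and $\rho(t)<9r$ by Lemma~\ref{lemma:turns}. Each of them falls under at least one of three cases.
\begin{itemize}
\item $t-b<9r$. This concerns at most $9r$ batches. By~\eqref{eq:spread}, they contribute at most $9r(625F/r+1)\leq5634F$ packets.
\item $b<t$ and $e-t<9r$. The trip is current and $e\in\set{t+r,t+2r,\dots,t+8r}$. By~\eqref{eq:cohort}, there are at most $592F$ such packets.
\item $b<t$ and $D_x(t)<(8+9r)F$. Then $x$ lies in $J_b:=\set{y\in I_b:0<D_y(t)\leq17rF}$, which is a union of at most two intervals. By~\eqref{eq:snapshot}, $\sum_b|J_b|\leq2\cdot34rF$. By~\eqref{eq:spread}, there are at most $\sum_b(|J_b|/r+2)\leq68F+4K\leq72F$ such packets.
\end{itemize}
The total is at most $6298F<wF/32$.
\qed\end{proof}

Our next task is to provide~(T) with delay lines. Separate hardware for evening out the traffic of each loop would be too expensive, so all arcs leaving a node share one set of detours. To assign the detours we use the following case of Haxell's theorem~\cite{Haxell95}.
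\begin{quote}
Let $P$ and $R$ be disjoint finite sets, and let $H$ be a family of triples, each consisting of one element of~$P$ and two elements of~$R$. Suppose that for every nonempty $C\subseteq P$, no set of at most $3(|C|-1)$ elements of~$R$ meets all triples that meet~$C$. Then $H$ contains pairwise disjoint triples that cover~$P$.
\end{quote}

\begin{lemma}\label{lemma:lines}
For each~$m$ there are $O(\ell_{m+1})$ delay lines of total length $O(F_{m+1})$ that provide~\emph{(T)} for the arcs leaving~$v_m$ in every frame in which the bounds of Lemma~\ref{lemma:load} hold.
\end{lemma}

\begin{proof}
For $m=0$ we take $w$ lines of length~$1$ and $w$ lines of length~$2$. Let $m\geq1$, and put $\lambda:=1/(12\sqrt\Delta)$ and $n:=\lceil576\Delta\ln(4F)\rceil$. We fix $s_1,\dots,s_n\in\set{1,\dots,F}$ such that
\begin{align}\label{eq:bias}
\Bigl|\frac1n\sum_{i=1}^n\omega^{s_i}\Bigr|\leq\lambda\qquad\text{for all $F$th roots of unity $\omega\neq1$.}
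\end{align}
Such numbers exist by the usual random choice (cf.~\cite{AlonRoichman94}). For independent uniform~$s_i$, apply Hoeffding's inequality to the real and imaginary parts. It bounds the probability of failure for a given~$\omega$ by $4\exp(-n\lambda^2/4)\leq1/F$, and there are only $F-1$ roots to consider.

For each~$i$ we install two lines of lengths $s_i$ and $F+s_i$, which together form \emph{detour}~$i$. Say that slot $tF+g$, with $0\leq g<F$, has \emph{position}~$g$. A packet taking detour~$i$ at position~$g$ uses the shorter line if $g+s_i\geq F$, and the longer line otherwise. In both cases it returns in frame $t+1$ at position $(g+s_i)\bmod F$. From now on we regard positions as elements of~$\Z_F$.

Each arc~$a$ leaving~$v_m$ also gets $w_a$ \emph{lanes}, which are lines of length $(r_a-1)F$. A packet traverses~$a$ by taking a detour and then a lane of~$a$. If $r_a=1$, the lanes are only labels, and the packet has arrived when it completes its detour. At most $\log F+3$ arcs leave~$v_m$, and their lengths sum to at most~$3K$. So we use $O(\log F)$ lines. Their total length is $O(F\log F+KF)$, which is $O(F_{m+1})$ by~\eqref{eq:scales}.

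Let $P$ be the set of packets visiting~$v_m$ in a given frame. In the first slot of the frame we know the position~$g(x)$ and the next arc~$a(x)$ of every $x\in P$. Let $R$ consist of the \emph{resources} $(g,i)$, standing for detour~$i$ at position~$g$, and $(a,c,g)$, standing for lane~$c$ of arc~$a$ at position~$g$ of the next frame. Let $H$ consist of the triples
\begin{align*}
\set{x,\ (g(x),i),\ (a(x),c,g(x)+s_i)}\qquad\text{for $x\in P$, $1\leq i\leq n$, $1\leq c\leq w_{a(x)}$.}
\end{align*}
Disjoint triples covering~$P$ send at most one packet per slot into each line and at most $w_a$ packets per slot out of each arc~$a$. They therefore provide~(T).

To verify Haxell's condition, suppose that $C\subseteq P$ is nonempty and that some $Z\subseteq R$ with $|Z|\leq4|C|$ meets all triples that meet~$C$. Call a position~$g$ \emph{blocked} if $Z$ contains more than $n/2$ of the resources~$(g,i)$. At most $8|C|/n$ positions are blocked, and each position holds at most $\Delta(\log F+3)\leq n/16$ packets. Hence at least half of~$C$ is at unblocked positions. Let $C_a$ be the set of these packets whose next arc is~$a$. Let $Y_a$ be the set of positions~$g$ for which $Z$ contains all $w_a$ resources~$(a,c,g)$. Then
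\begin{align*}
\sum_aw_a|Y_a|\leq|Z|\leq8\sum_a|C_a|\,,
\end{align*}
so some arc~$a$ satisfies $C_a\neq\emptyset$ and $w_a|Y_a|\leq8|C_a|$. In particular, $|Y_a|\leq8|C_a|$. Since $|C_a|\leq w_aF/32$, we also have $|Y_a|\leq F/4$.

Let $\mu(g)\leq\Delta$ be the number of packets of~$C_a$ at position~$g$, and define the operator~$A$ on functions on~$\Z_F$ by $(Af)(g):=\frac1n\sum_if(g+s_i)$. For each $x\in C_a$, at least $n/2$ indices~$i$ satisfy $(g(x),i)\notin Z$. As $Z$ meets all triples containing~$x$, these indices satisfy $g(x)+s_i\in Y_a$. Thus $\langle\mu,A\mathbf 1_{Y_a}\rangle\geq|C_a|/2$. However, the characters of~$\Z_F$ form an orthogonal eigenbasis of~$A$. The constant character has eigenvalue~$1$, and by~\eqref{eq:bias} all other eigenvalues have modulus at most~$\lambda$. Using $\|\mu\|_2^2\leq\Delta|C_a|$, we obtain
\begin{align*}
\langle\mu,A\mathbf 1_{Y_a}\rangle\leq\frac{|C_a||Y_a|}F+\lambda\sqrt{\Delta|C_a||Y_a|}\leq\Bigl(\frac14+\frac{\sqrt8}{12}\Bigr)|C_a|<\frac{|C_a|}2\,.
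\end{align*}
So no such~$Z$ exists, and Haxell's theorem applies.
\qed\end{proof}

The matching lower bound is due to Sarwate and Anantharam~\cite{SarwateAnantharam06}. We include a short proof, which uses the snapshot argument in its original direction.

\begin{lemma}\label{lemma:lowerbound}
Every emulation of a priority queue with buffer size~$B$ has at least $\log(B+1)$ delay lines, and their total length is at least~$B$.
\end{lemma}

\begin{proof}
Let $d_1\leq\dots\leq d_M$ be the lengths, and let $L_i:=d_1+\dots+d_i$ with $L_0:=0$. Between two slots, all packets are on the lines, and the first $i$ lines hold at most~$L_i$ of them. Hence $L_M\geq B$. If $L_i<B$, feed in one packet per slot without requests until, in some slot~$\theta$, a packet enters a line with index greater than~$i$. This takes at most $L_i+1\leq B$ packets. Then stop the arrivals and request a departure in every slot. That packet must leave by slot $\theta+L_i+1$, so $d_{i+1}\leq L_i+1$. Thus $L_{i+1}\leq2L_i+1$ as long as $L_i<B$, which implies $B\leq2^M-1$.
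\qed\end{proof}

Combining the lemmas gives our result.

\begin{theorem}
A priority queue with buffer size~$B\geq3$ can be emulated by one switch and $O(\log B)$ delay lines of total length~$O(B)$. Both bounds are tight up to constant factors. In particular, the largest buffer size achievable with $M$ delay lines is~$2^{\Theta(M)}$.
\end{theorem}

\begin{proof}
Install the lines of Lemma~\ref{lemma:lines} for $m=0,\dots,h$. By~\eqref{eq:scales}, their number is $O(\sum_m\ell_{m+1})=O(\log B)$, and their total length is $O(\sum_mF_{m+1})=O(B)$. We establish~(T) for the frames of all nodes by induction on their first slots. The proof of Lemma~\ref{lemma:load} for a given frame, including its use of Lemmas~\ref{lemma:turns} and~\ref{lemma:depth}, concerns only the routes of packets up to their visits in this frame. It therefore needs~(T) only for frames that start strictly earlier. Lemma~\ref{lemma:lines} then provides~(T) for the frame itself. Hence no line ever receives two packets in one slot, and by Lemma~\ref{lemma:depth} every packet is released in the correct slot. Tightness is Lemma~\ref{lemma:lowerbound}.
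\qed\end{proof}

The construction never uses the rule that decides at which end a packet leaves. It therefore also emulates a \emph{double-ended} priority queue, where each request may ask for either the smallest or the largest key. Moreover, we verified Haxell's condition with the factor~$4$ in place of~$3$. With any fixed factor above~$3$, the disjoint triples can be found in polynomial time~\cite{Annamalai16}, so the controller needs only time polynomial in~$B$ per slot. Our constants, however, are far too large for practical use, and we do not know the best constant in front of~$\log B$.

\end{document}
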